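# Quantized pumping from frequency locking in spin chains coupled to a Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical oscillators that synchronize can turn a quantum spin chain into a topological pump. This effect was found numerically for free fermions and was attributed to the spatially periodic pattern formed by identical oscillators. We prove that, for a strong and slow drive, it requires neither a pattern nor integrability. For any Kuramoto network and almost every set of natural frequencies, each phase-locked solution moves the magnetization of a disordered XYZ chain along a single cycle through all $N$ sites. The result holds in operator norm and assumes no spectral gap. When the ends of an XXZ chain are coupled to baths, every initial state reaches, within $O(N)$ periods, a current of two particles per period and unit bias, and keeps it forever. At a suitable frequency the error is $O[N(J/G)\ln^2(G/J)]$, where $J$ is the exchange and $G$ the drive amplitude. We also treat arbitrary $G/J$ for an XX chain driven by a zig-zag network with slightly unequal frequencies. From almost all initial phases, it pumps one particle per period between unbiased reservoirs, with error $O(Ne^{-cJ/\Omega}+e^{-cN})$ at finite frequency $\Omega$.

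---

*Introduction:* Coupled oscillators with different natural frequencies can settle into a common rhythm without any external clock [1]. The Kuramoto model is the standard description of this process [2]. What the oscillators come to share is their frequency. Their phases keep offsets that reflect the disorder of the network.

A slow periodic drive can transport a quantized charge through a quantum chain [3]. For a gapped ground state in the adiabatic limit, the quantization survives disorder and interactions [4,5]. Bastidas [6] proposed to generate the drive with a Kuramoto model. His simulations of integrable chains show that identical oscillators restore translational symmetry, and that a travelling wave trimerizes an XX chain and pumps an excitation along it. Autonomous pumps have also been realized in a cavity [7] and proposed with a quantum spin as the drive [8].

Several obstacles stand between this picture and a robust pump. The random transient does not prepare a ground state, and even a sudden start from the ground state gives errors polynomial in the frequency [9]. In closed chains, interactions [10] or disorder [11] make the current decay. At moderate drive amplitude, an Ising interaction was found to destroy pumping in all but the lowest band of the trimerized chain [12]. Exchange anisotropy can also remove the protection [13].

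The closest positive result is due to Gottlob *et al.* [14]. They studied noninteracting particles in a sliding quasiperiodic potential, using numerics and a perturbative Landau–Zener argument. They found that pumping survives the closing of the gap by disorder, as long as successive local resonances keep their order. We take this ordering mechanism from their work, and ask whether synchronization enforces it and whether it controls an interacting system.

In this work we answer both questions and give complete proofs. We consider two scenarios. For a strong drive, frequency locking alone orders the resonances, whatever the generic phase offsets are. This produces an emergent translation and a permanent quantized current in interacting, disordered chains, for every initial state. For a drive of arbitrary amplitude, we show that the zig-zag pump of Ref. [6], connected to reservoirs, is quantized with exponential accuracy at finite frequency and in the presence of disorder.

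*XYZ spin chain coupled to a Kuramoto model.* We set $\hbar=1$ and consider the open chain

$$
H(t)=\sum_{j=1}^N[g_j(t)+w_j]\sigma^z_j-\sum_{j=1}^{N-1}\sum_{a=x,y,z}J^a_j\sigma^a_j\sigma^a_{j+1},\qquad g_j=G\cos\theta_j , \tag{1}
$$

where the phases solve

$$
\dot\theta_i=\omega_i+\sum_jK_{ij}\sin(\theta_j-\theta_i+\beta_{ij}). \tag{2}
$$

The static couplings are arbitrary, subject to $|w_j|,|J_j^a|\le\kappa J$ and $|J^x_j+J^y_j|\ge J$. The constant $\kappa$ may be large, so interactions and disorder need not be weak compared with $J$. We treat two classes of chains.

- In the *XXZ case*, $J^x_j=J^y_j$ for all $j$, and we set $\ell=2\pi$.
- In the *anisotropic case*, $|J^x_j-J^y_j|\ge J$ for all $j$, and we set $\ell=\pi$.

These contain the XX and Ising chains of Ref. [6], respectively.

The rates of the network are measured by a frequency $\Omega>0$, with $|\omega_i|+\sum_j|K_{ij}|\le\kappa\Omega$. Multiplying all rates by a common factor only rescales time, so $\Omega$ can be tuned without changing the shape of the trajectory. For a *locked* solution, $\theta_j=\Omega t+\phi_j$, we take $\Omega$ to be the common frequency. Its sign is immaterial because $g_j$ is even in $\theta_j$.

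Let $\Theta_j=\theta_j+\theta_{j+1}$ be the phase of bond $j$, and let $0<\delta\le1$. We call the drive *$\delta$-ordered* on a time interval if $\dot\theta_j\ge\delta\Omega$ for all $j$ and all the quantities

$$
\theta_{j+1}-\theta_j,\qquad \Theta_{j+1}-\Theta_j,\qquad\Theta_{j+2}-\Theta_j \tag{3}
$$

stay at distance at least $\delta$ from $\ell\mathbb Z$. This requires no periodicity in space or time. Self-organization produces such drives, as we prove in Appendix A.

**Proposition.** (a) Fix any $K_{ij}$ and $\beta_{ij}$. For Lebesgue-almost every $(\omega_1,\dots,\omega_N)$, every locked solution has nonzero frequency and is $\delta$-ordered for some $\delta>0$. Every trajectory whose phase differences converge to those of such a solution is $\delta/2$-ordered after a finite time.

(b) Consider the zig-zag network with open ends,

$$
\dot\theta_j=\omega_j+\sum_{r=1,2;\ j+r\le N}K_r\sin(\theta_{j+r}-\theta_j-2\pi r/3). \tag{4}
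$$

Let $K_1>0$, $0\le K_2\le K_1$, $\Omega=\omega_N>0$ and $\Delta=\max_j|\omega_j-\Omega|\le K_1/10$. For almost all initial phases, $\theta_j-\Omega t$ converges to a limit $\phi_j$, and modulo $2\pi$

$$
|\phi_{j+1}-\phi_j-2\pi/3|\le2\arcsin(\Delta/K_1). \tag{5}
$$

For every $N$, the drive is $\delta$-ordered with $\delta=1/5$ after a finite time.

Part (a) applies with probability one to normally distributed frequencies whenever the network locks. For all-to-all coupling, locking from generic initial phases is known to occur at sufficiently large coupling [15].

*Emergent translation without a spatial pattern:* Neighbouring spins are resonant when one of the combinations

$$
g_j-g_{j+1}=2G\sin\frac{\Theta_j}{2}\sin\frac{\theta_{j+1}-\theta_j}{2},\qquad
g_j+g_{j+1}=2G\cos\frac{\Theta_j}{2}\cos\frac{\theta_{j+1}-\theta_j}{2} \tag{6}
$$

vanishes. The second matters only in the anisotropic case. For an ordered drive, the resonances of bond $j$ occur exactly when $\Theta_j\in\ell\mathbb Z$, and we then say that the bond *fires*.

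A *world line* consists of a site $x(t)$ and a sign $s(t)$. When a bond adjacent to $x$ fires, the line jumps across it. The sign flips if the bond phase is an odd multiple of $\pi$, which never happens in the XXZ case.

The geometry of these lines is rigid. The difference $\Theta_{j+1}-\Theta_j$ cannot cross $\ell\mathbb Z$, so for a fixed integer $n$

$$
\Theta_j<\Theta_{j+1}-n\ell<\Theta_j+\ell .
$$

Both phases increase. Hence bond $j+1$ fires exactly once between two consecutive firings of bond $j$, and conversely. A line that has just crossed bond $j$ to the right must cross bond $j+1$ next. Thus *world lines turn around only at the ends of the chain*. They form one right-moving and one left-moving lane.

The quantum dynamics follows these lines. Call bond $j$ *active* when $\mathrm{dist}(\Theta_j,\ell\mathbb Z)<\delta^2/10$. Call a line *idle* when no bond adjacent to its site is active. Define

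$$
\lambda=\frac JG,\qquad\Lambda=\frac{J^2}{G\Omega},\qquad\eta=e^{-c\Lambda}+\Lambda\lambda\ln\frac1\lambda . \tag{7}
$$

In Theorems 1 and 2, the constants $c,C>0$ depend only on $\delta$ and $\kappa$, and we assume $\lambda\le c$ and $\Lambda\ge C$.

**Theorem 1.** Let the drive be $\delta$-ordered on $[t,t']$, and let $U$ be the propagator of Eq. (1) from $t$ to $t'$. Every world line that is idle at $t$ and $t'$ satisfies

$$
\big\|s(t')\,U^\dagger\sigma^z_{x(t')}U-s(t)\,\sigma^z_{x(t)}\big\|\le C[1+\Omega(t'-t)]\,\eta . \tag{8}
$$

The proof is in Appendix B. The bound does not involve $N$ or the state. It extends to products of $\sigma^z$ operators by adding the errors. The choice $\Lambda=c^{-1}\ln(1/\lambda)$ gives

$$
\eta=O\big[(J/G)\ln^2(G/J)\big]. \tag{9}
$$

For a locked drive with period $T=2\pi/\Omega$, each bond fires once in a time $\ell/(2\Omega)$. This time is $T/2$ in the XXZ case and $T/4$ in the anisotropic case. The resulting permutation of sites is a product of all adjacent transpositions, each taken once, in an order set by the $\phi_j$.

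Since the bonds form no loop, each factor merges two cycles, and the product is a single $N$-cycle. This is the classical conjugacy of Coxeter elements [16], which also appears in the theory of quantum circuits [17]. If the sites are relabelled along this cycle, Eq. (8) says that the evolution acts on the $\sigma_j^z$, up to signs, as a translation on a ring. The translation emerges even when the phases $\phi_j$ are completely irregular. In the XXZ case, every magnetization profile recurs after a time $NT/2$, up to $O(N\eta)$.

For $\phi_j=2\pi j/3$ in the XXZ case, the right lane advances six sites per period and the left lane three. These are the displacements of the middle band and of the two outer bands of the trimerized chain. Theorem 1 shows that both motions persist at strong drive for every many-body state and any fixed interaction strength.

*Quantized current from an arbitrary initial state:* We now take the XXZ case with $N\ge3$ and count particles by $n_j=(1+\sigma^z_j)/2$. We couple the first spin to a bath through the Lindblad operators $\sqrt{\gamma f_L}\,\sigma_1^+$ and $\sqrt{\gamma(1-f_L)}\,\sigma_1^-$. The last spin is coupled in the same way with $f_R$. Here $f_L,f_R\in[0,1]$ and $\gamma=J^2/G$.

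**Theorem 2.** Let the drive be $\delta$-ordered for all times after $t_0$. For every initial state and all $t'\ge t\ge t_0+CN/\Omega$, the following statements hold.

(a) If the line on an interior site $j$ is idle at time $t$, then $\langle n_j(t)\rangle$ is within $CN\eta$ of $f_L$ when the line moves right, and of $f_R$ when it moves left.

(b) If a bond is inactive at $t$ and $t'$ and fires $m$ times in between, the charge $Q$ that crosses it to the right satisfies

$$
|Q-m(f_L-f_R)|\le C(m+1)N\eta . \tag{10}
$$

For a locked drive $m=2$ per period. The current is then $2(f_L-f_R)/T$ up to the stated error, independently of the couplings, the disorder and the phase pattern.

Part (a) shows that the magnetization itself self-organizes, whatever the transient did to the chain. There is no upper limit on $t$, because each line is reset by a bath after $O(N)$ periods. This is how the pump escapes the decay found in closed chains [10,11]. A quantized current at large bias was previously obtained for a noninteracting two-dimensional Floquet insulator [18].

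*Exponentially accurate topological pumping in the XX model:* When a travelling wave does form, we can remove both the bias and the condition $G\gg J$. Set $J_j^x=J_j^y=J$ and $J_j^z=0$. The Jordan–Wigner transformation gives free fermions with on-site energies $2(g_j+w_j)$ and hopping $-2J$. We couple each end, at any rate $\gamma>0$, to a wide-band fermionic reservoir at zero temperature. Both reservoirs have the chemical potential

$$
\mu=-\sqrt{G^2+4J^2}. \tag{11}
$$

**Theorem 3.** For any $G/J>0$ and $\gamma/J>0$ there are $\epsilon_0,c,C>0$ with the following property. Suppose that $\theta_j-\Omega t\to\phi_j$, with $|\phi_{j+1}-\phi_j-2\pi/3|\le\epsilon_0$ modulo $2\pi$, and that $|w_j|\le\epsilon_0J$. Let $N\ge C$ and $0<\Omega\le cJ$. For every initial state of the chain, the long-time charge $Q$ pumped per period into the left reservoir satisfies

$$
|Q-1|\le C\big(Ne^{-cJ/\Omega}+e^{-cN}\big). \tag{12}
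$$

The proof is in Appendix C. By Eq. (5), the zig-zag network meets the hypothesis for almost all initial phases, once $\Delta/K_1$ is below a threshold independent of $N$. The deviations may accumulate along the chain, so the pattern need not have long-range order.

Quantization for an open pump was previously proved by taking the adiabatic limit first and then the limit of infinite length [19]. Equation (12) holds at finite frequency and for lengths exponentially large in $1/\Omega$. For closed disordered pumps, such a length was predicted in Ref. [11], whereas the numerical study [20] suggested a power law. Theorem 3 proves the exponential lower bound for the present open system.

*Conclusions:* We have shown that frequency locking is enough to produce an emergent translation and a quantized current in a strongly driven spin chain. Spatial periodicity, integrability, a spectral gap and state preparation are all unnecessary. In the XX chain, a travelling wave gives in addition a pump that works without bias, at any amplitude and with exponential accuracy.

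The results are asymptotic and we have not evaluated the constants. The bound in Theorem 2 is useful for $N\eta\ll1$. The margin $\delta$ is independent of $N$ for the zig-zag network, but it decreases with $N$ for fully random offsets. The exactly in-phase state is not ordered in our sense. As in Ref. [6], the spins do not act back on the oscillators. It would be interesting to include this feedback, and to study partially locked networks, where phase slips can turn a world line around in the bulk.

## Appendix A: Locking and ordering of the Kuramoto drive

*Part (a).* A locked solution satisfies $\omega_i=\Omega-\sum_jK_{ij}\sin(\phi_j-\phi_i+\beta_{ij})$. This defines a smooth map from $(\Omega,\phi_2-\phi_1,\dots,\phi_N-\phi_1)\in\mathbb R^N$ to $\omega\in\mathbb R^N$.

The points where $\Omega=0$, or where a quantity in Eq. (3) lies in $\ell\mathbb Z$, form a countable union of hyperplanes. Its image has measure zero. For $\omega$ outside this image, every locked solution is ordered. If the phase differences of a trajectory converge to those of such a solution, Eq. (2) gives $\dot\theta_j\to\Omega$, and the last claim follows.

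*Part (b).* Put $y_j=\theta_j-\Omega t-2\pi j/3$ and $\alpha=\arcsin(\Delta/K_1)$. Then $y_N$ is constant and

$$
\dot y_j=\omega_j-\Omega+\mathrm{Im}\big[Z_j(t)e^{-iy_j}\big],\qquad Z_j=K_1e^{iy_{j+1}}+K_2e^{iy_{j+2}},
$$

with the $K_2$ term absent for $j=N-1$.

We use downward induction on $j$. Suppose that $y_{j+1}$ and $y_{j+2}$ converge, with limits at most $2\alpha$ apart on the circle. Then $Z_j\to Z$ with $|Z|\ge K_1$. Since $K_2\le K_1$, the angle $\arg Z$ is within $\alpha$ of $y_{j+1}(\infty)$. The limiting vector field has exactly two zeros on the circle, both nondegenerate. The stable one lies within $\alpha$ of $\arg Z$.

Fix arbitrarily small neighbourhoods of these zeros. At late times, the true vector field outside them is bounded away from zero and has the sign of the limiting field. Every solution therefore converges to a zero.

Two real solutions converging to the same unstable zero must coincide, since otherwise their difference would eventually grow exponentially. Thus only countably many values of $y_j(0)$ are exceptional. Fubini's theorem completes the induction and proves Eq. (5).

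The limits of the quantities in Eq. (3) are within $2\alpha$, $4\alpha$ and $8\alpha$ of $2\pi/3$, $4\pi/3$ and $8\pi/3$, respectively. Their distance from $\pi\mathbb Z$ is at least $\pi/3-8\arcsin(0.1)>1/5$. ∎

## Appendix B: Many-body Landau–Zener dynamics along a world line

We set $J=1$, so that $G=1/\lambda$ and $\Omega=\lambda/\Lambda$. We prove Theorems 1 and 2 together, with $\gamma=0$ and $\gamma=\lambda$, respectively. Constants depend only on $\delta$ and $\kappa$, and $\asymp$ denotes two-sided bounds by such constants.

The right side of Eq. (2) is entire. When all $|\mathrm{Im}\,\theta_j|\le1$, its size and Lipschitz constant in the maximum norm are at most $C\Omega$. Each solution therefore extends analytically to $|\mathrm{Im}\,t|\le c/\Omega$, and in this strip $|\dot g_j|\le CG\Omega=C/\Lambda$.

Let $\langle\cdot\rangle$ be the expectation in an arbitrary solution of the master equation. A *monomial* $X$ is a product of a bounded number of operators $\sigma^\pm_j,\sigma^z_j$ on distinct sites. Its frequency $\nu_X(t)$ is defined by $[\sum_jg_j\sigma_j^z,X]=\nu_XX$. Frequencies add under products. We have

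$$
\frac{d}{dt}\langle X\rangle=i\nu_X\langle X\rangle+\langle\mathcal VX\rangle,\qquad\mathcal VX=i[V,X]+\mathcal DX,
$$

where $V$ is the static part of $H$ and $\mathcal D$ is the adjoint dissipator. By locality, $\|\mathcal VX\|\le C$ uniformly in $N$.

On an interval where $\nu_X\neq0$, integration by parts gives, for any smooth $a(t)$,

$$
\int a\langle X\rangle\,dt=\Big[\frac{a\langle X\rangle}{i\nu_X}\Big]-\int\frac{d}{dt}\Big(\frac{a}{i\nu_X}\Big)\langle X\rangle\,dt-\int\frac{a}{i\nu_X}\langle\mathcal VX\rangle\,dt. \tag{B1}
$$

If the interval has length at most $C/\Omega$ and $|\nu_X|\ge cG$ on it, this implies

$$
\Big|\int a\langle X\rangle\,dt\Big|\le C\lambda\Big(\sup|a|+\int|\dot a|\,dt+\int|a|\,dt\Big). \tag{B2}
$$

The transverse exchange on bond $j$ is

$$
-(J^x_j+J^y_j)\sigma_j^+\sigma^-_{j+1}-(J^x_j-J^y_j)\sigma_j^+\sigma^+_{j+1}+\mathrm{H.c.}
$$

Its contribution to the time derivative of $\langle\sigma^z_j\rangle$ or $\langle\sigma^z_{j+1}\rangle$ is a bounded combination of $\mathrm{Im}\langle\sigma_j^+\sigma_{j+1}^\mp\rangle$.

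**Lemma 1.** Let $X=\sigma_j^+\sigma_{j+1}^-$. In the anisotropic case, $X=\sigma_j^+\sigma^+_{j+1}$ is also allowed. Let $I$ be an interval of length at most $C/\Omega$ on which the drive is $\delta$-ordered and $|\nu_X|\ge cG$. Then $\int_I\mathrm{Im}\langle X\rangle\,dt=O(\eta)$.

*Proof.* By Eq. (B1) with $a=1$, the integral equals $\int_I\nu_X^{-1}\mathrm{Re}\langle\mathcal VX\rangle\,dt+O(\lambda)$. The operator $\mathcal VX$ contains three kinds of terms.

(i) The transverse exchange on bond $j$ gives a real multiple of $i[X^\dagger,X]$, whose expectation has zero real part. The exchange term of the other type commutes with $X$.

(ii) The diagonal part of $V$ and the dissipator give monomials $X$ and $X\sigma^z_l$, which have frequency $\nu_X$. By Eq. (B2) with $a=1/\nu_X$, they contribute $O(\lambda^2+\lambda^2/\Omega)=O(\Lambda\lambda)$.

(iii) The transverse exchange on the adjacent bonds gives monomials that flip two sites $l$ and $l+2$. Their frequency is $\nu'=\pm2(g_l-g_{l+2})$, or in the anisotropic case possibly $\pm2(g_l+g_{l+2})$. Since $\theta_{l+2}-\theta_l=\Theta_{l+1}-\Theta_l$ stays away from $\ell\mathbb Z$, the identities (6), applied to these two sites, give

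$$
|\nu'|\ge cG\,d(t),\qquad d(t)=\mathrm{dist}(\theta_l+\theta_{l+2},\ell\mathbb Z).
$$

The sum $\theta_l+\theta_{l+2}$ increases at a rate $\asymp\Omega$. Hence the set where $d\le\lambda$ consists of boundedly many intervals, of total length $O(\Lambda)$. It contributes $O(\Lambda\lambda)$. On the remaining intervals,

$$
|\nu'|\ge c,\qquad\int\frac{|\dot\nu'|}{\nu'^2}\,dt\le C,\qquad\int\frac{dt}{|\nu'|}\le C\Lambda\ln\frac1\lambda .
$$

Applying Eq. (B1) to these monomials, with $a=1/\nu_X=O(\lambda)$, bounds their contribution by $C\Lambda\lambda\ln(1/\lambda)$. ∎

By Eq. (6), Lemma 1 applies whenever bond $j$ is inactive.

Next let $I$ be the closure of a maximal interval on which bond $j$ is active. We call it a *window* and place its single firing at $t=0$. Both halves of $I$ have length $\asymp1/\Omega$. By Eq. (3), the bonds $j\pm1$ and $j\pm2$ are inactive on $I$. Put $\zeta(t)=1+|t|/\Lambda$, so that

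$$
\int_I\zeta^{-1}dt\le C\Lambda\ln(1/\lambda),\qquad\int_I\zeta^{-2}dt\le2\Lambda. \tag{B3}
$$

**Lemma 2.** For each of the two world lines that cross bond $j$ during $I$, there is a smooth Hermitian operator $P(t)$ such that $R=P-s\sigma^z_x$ satisfies $\|R\|\le C/\zeta$ and, for all $t_1,t_2\in I$,

$$
\langle P\rangle\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}s\langle\mathcal D\sigma_x^z\rangle\,dt+O(\eta).
$$

*Proof.* Suppose that $\Theta_j(0)$ is an odd multiple of $\pi$. This occurs only in the anisotropic case, where $\gamma=0$. Conjugation by $\prod_{l>j}\sigma_l^x$ shifts $\theta_l$ by $\pi$ and reverses $w_l$ for $l>j$. It also reverses $J_j^y$ and $J_j^z$. This preserves all hypotheses and accounts for the flip of $s$. We may therefore assume $\Theta_j(0)\in2\pi\mathbb Z$ and $s=1$.

*Reduction to two levels.* Let $H_0$ contain all diagonal terms of $H$ and the transverse exchange on bond $j$. Define

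$$
\Sigma=\tfrac12(\sigma^z_j+\sigma^z_{j+1}),\qquad\tau^z=\tfrac12(\sigma^z_j-\sigma^z_{j+1}),\qquad\tau^+=\sigma_j^+\sigma^-_{j+1}.
$$

The operators $\boldsymbol\tau$ are Pauli matrices on the antiparallel states of the pair and vanish on the parallel ones.

The Hamiltonian $H_0$ conserves $\sigma^z_{j-1}$ and $\sigma^z_{j+2}$. For fixed values of these spins, it acts on $\boldsymbol\tau$ as $\frac12\mathbf b\cdot\boldsymbol\tau$, where

$$
b_x=-2(J_j^x+J_j^y),\qquad b_y=0,\qquad b_z=2(g_j-g_{j+1})+b_0,
$$

and $b_0=O(1)$ is constant. Write $\mathbf b=B\mathbf e_3$ with $\mathbf e_3=(\sin\chi,0,\cos\chi)$. Equation (6) gives $|g_j-g_{j+1}|\asymp|t|/\Lambda$, and hence $B\asymp\zeta$.

An operator $\mathbf p\cdot\boldsymbol\tau$ is conserved by $H_0$ if $\dot{\mathbf p}=\mathbf b\times\mathbf p$. Complete the frame with $\mathbf e_1=\partial_\chi\mathbf e_3$ and $\mathbf e_2=(0,1,0)$. In the stereographic coordinate $u=(p_1+ip_2)/(1+p_3)$ of a unit vector, this equation reads

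$$
\dot u=iBu-\tfrac12\dot\chi(1+u^2),\qquad\dot\chi=-b_x\dot b_z/B^2. \tag{B4}
$$

*An approximate solution.* We use a superadiabatic iteration with optimal truncation [21]:

$$
u_0=0,\qquad u_{k+1}=\frac{\dot u_k+\frac12\dot\chi(1+u_k^2)}{iB}.
$$

Fix $t\in I$. On the complex disc of radius $c_1\Lambda$ around $t$, with $c_1$ small, $b_z$ changes by at most $1$. Since $|b_x|\ge2$, the function $B$ is analytic there, with $|B|\asymp\zeta(t)$ and $|\dot\chi|\le C/(\Lambda\zeta^2)$.

Let $d_k$ be the supremum of $|u_{k+1}-u_k|$ on the disc of radius $c_1\Lambda-kL$, where $L$ is a large constant. Then $d_0\le C/(\Lambda\zeta^3)$. Cauchy's estimate gives, inductively, $|u_k|\le2d_0\le1$ and

$$
d_k\le C(L^{-1}+\Lambda^{-1})\,d_{k-1}\le d_{k-1}/2 .
$$

Stop at $k=\lfloor c_1\Lambda/2L\rfloor$. At the point $t$ we have $|u_k|+\Lambda|\dot u_k|\le Cd_0$, and $u_k$ solves Eq. (B4) with residual at most $Bd_k$. The corresponding unit vector satisfies

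$$
\int_I|\dot{\mathbf p}-\mathbf b\times\mathbf p|\,dt\le Ce^{-c\Lambda},\qquad\int_I|\dot{\mathbf p}|\,dt\le C,\qquad\big|\mathbf p-\mathrm{sgn}(g_j-g_{j+1})\hat{\mathbf z}\big|\le\frac C\zeta . \tag{B5}
$$

*The full chain.* Regard $\mathbf p$ as a function of the operators $\sigma^z_{j-1},\sigma^z_{j+2}$, and set $P=\Sigma\pm\mathbf p\cdot\boldsymbol\tau$. The two world lines have $\sigma^z_x=\Sigma\pm\mathrm{sgn}(g_j-g_{j+1})\tau^z$, so $\|R\|\le C/\zeta$. Moreover,

$$
\begin{aligned}
\dot P+i[H,P]+\mathcal DP-\mathcal D\sigma^z_x={}&\pm(\dot{\mathbf p}-\mathbf b\times\mathbf p)\cdot\boldsymbol\tau+i[H_0,\Sigma]+i[H-H_0,\sigma^z_x]\\&+i[H-H_0,R]+\mathcal DR .
\end{aligned}
$$

We integrate the expectations of the five terms, separately for $t<0$ and $t>0$.

1. The first term gives $O(e^{-c\Lambda})$ by Eq. (B5).
2. The second vanishes in the XXZ case. Otherwise it gives a multiple of $\mathrm{Im}\langle\sigma^+_j\sigma^+_{j+1}\rangle$. Lemma 1 applies because $|g_j+g_{j+1}|\ge cG$ on $I$.
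3. The third involves only the inactive bonds $j\pm1$, so Lemma 1 applies.
4. The fourth involves only the bonds $l=j\pm1,j\pm2$. By Eqs. (3) and (6), their exchange terms have frequencies of modulus at least $4G\sin(0.45\delta)\sin(\delta/2)>2G\delta^2/3$. The monomials in $R$ have frequency $0$ or $\pm2(g_j-g_{j+1})$, of modulus at most $G\delta^2/5$. Every monomial in the commutator therefore has $|\nu|\ge cG$. Its coefficient is $O(1/\zeta)$ and has bounded variation. Equations (B2) and (B3) give $O(\eta)$.
5. The fifth is at most $C\gamma\int_I\zeta^{-1}dt=O(\eta)$. ∎

*Proof of Theorem 1.* Follow a world line. Put $y(t)=\langle P\rangle$ during the windows of the bonds it crosses, and $y(t)=s\langle\sigma^z_x\rangle$ while it is idle. At the ends of a window $\|R\|=O(\lambda)$, so the jumps of $y$ are $O(\eta)$.

The windows are disjoint and have length $\asymp1/\Omega$. The idle intervals have length at most $C/\Omega$. Lemmas 1 and 2 give

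$$
y(t')-y(t)=\int_t^{t'}s\langle\mathcal D\sigma^z_x\rangle\,dt''+O\big([1+\Omega(t'-t)]\eta\big). \tag{B6}
$$

For $\gamma=0$ the integral vanishes. The state at time $t$ is arbitrary and the operator in Eq. (8) is Hermitian, so the norm bound follows. ∎

*Proof of Theorem 2.* We have $\mathcal D\sigma_x^z=0$ on interior sites and $\mathcal D\sigma_1^z=-\gamma(\sigma_1^z-y_L)$, with $y_L=2f_L-1$.

A line that arrives on site $1$ at time $t_1$ stays there for a time $\asymp1/\Omega$. During this stay, Eq. (B6) and $\gamma\int\|R\|dt=O(\eta)$ give

$$
y(t)=y(t_1)-\gamma\int_{t_1}^t(y-y_L)\,dt'+e(t),\qquad\sup|e|=O(\eta).
$$

Solving this linear equation yields $|y(t)-y_L|\le2e^{-\gamma(t-t_1)}+2\sup|e|$. Since $\gamma/\Omega=\Lambda$, the line leaves with $y=y_L+O(\eta)$. The same argument applies at site $N$.

A line crosses the chain in a time at most $CN/\Omega$, during which $y$ changes by $O(N\eta)$. After $t_0+CN/\Omega$, with a larger $C$, every line has completed a full stay at an end. This proves (a).

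For (b), Lemma 1 shows that the charge crossing bond $j$ between two windows is $O(\eta)$. Suppose that site $j$ is interior. Across a window of bond $j$, its occupation changes from $f_L$ to $f_R$, up to $O(N\eta)$. Meanwhile the inactive bond $j-1$ carries $O(\eta)$. By the continuity equation, bond $j$ carries $f_L-f_R+O(N\eta)$. For $j=1$ we use site $2$ in the same way. Summing over the windows proves Eq. (10). ∎

## Appendix C: An index for the Floquet scattering matrix

We set $2J=1$ and $a=G/J$, and remove the sign of the hopping by a gauge transformation. In the locked state, the one-particle Hamiltonian $h(\varphi)$, with $\varphi=\Omega t$, has unit hopping and diagonal entries $v_j=a\cos(\varphi+\phi_j)+2w_j$. Let $W=\sqrt\gamma\,(|1\rangle,|N\rangle)$ and $\Gamma=WW^\dagger$. Constants now depend only on $a$ and $\gamma$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

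*The steady state.* With wide-band reservoirs, amplitudes in the chain evolve under $h-i\Gamma/2$. A solution that loses no norm over a period has $\psi_1\equiv0$. The equations of motion then give $\psi_2\equiv0$, and so on. Hence the one-period propagator is a strict contraction.

For a drive converging to the locked one, the propagators converge to the periodic ones and obey a uniform exponential bound. The one-body correlations therefore lose all memory of the initial state and of the transient.

The periodic state is described by Floquet scattering theory [22], in the following form. On $L^2(S^1;\mathbb C^N)$, let sideband $n$ be the mode $e^{-in\varphi}$. Let $E$ multiply it by $E_n=\varepsilon+n\Omega$. Let $F$ project onto $E_n<\mu$, and put $\bar F=1-F$. The Green function and the scattering matrix are

$$
\mathcal G=(E-h+i\Gamma/2)^{-1},\qquad S=1-iW^\dagger\mathcal GW .
$$

The identity $i(\mathcal G-\mathcal G^\dagger)=\mathcal G\Gamma\mathcal G^\dagger=\mathcal G^\dagger\Gamma\mathcal G$ shows that $S$ is unitary. If $\Pi$ projects onto the left reservoir, the pumped charge is the number of emitted particles minus the number of emitted holes:

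$$
Q=\frac1\Omega\int_0^\Omega q(S)\,d\varepsilon,\qquad q(S)=\|\Pi\bar FSF\|_2^2-\|\Pi FS\bar F\|_2^2 . \tag{C1}
$$

The same identity gives $\|\mathcal GW\|_2=\|W^\dagger\mathcal G\|_2$, and we call this number $b(\varepsilon)$. Write $\mathcal G=(\varepsilon-\mathcal K)^{-1}$. Shifting $n$ by one is equivalent to shifting $\varepsilon$ by $\Omega$, so Plancherel's theorem gives

$$
\int_0^\Omega b^2\,d\varepsilon=2\pi\sum_{j=1}^N\int_0^\infty\big\|W^\dagger e^{-i\mathcal Kt}|0,j\rangle\big\|^2dt\le2\pi N. \tag{C2}
$$

The inequality holds because the integrand is $-\frac{d}{dt}\|e^{-i\mathcal Kt}|0,j\rangle\|^2$.

*A uniform resolvent bound.* Let $A(\varphi)=\mu-h(\varphi)+i\Gamma/2$, where now $\mu=-\sqrt{1+a^2/4}$. We claim that, for small $\epsilon_0$ and large $N$,

$$
\|A(\varphi)^{-1}\|\le M \tag{C3}
$$

uniformly in $N$, $\varphi$ and the disorder.

For the clean chain, $v_j=a\cos(\varphi+2\pi j/3)$. With $u_j=\mu-v_j$, the transfer matrix over three sites has trace

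$$
u_1u_2u_3-u_1-u_2-u_3=2(1+a^2/4)^{3/2}-\tfrac14a^3\cos3\varphi>2 .
$$

Thus the recursion $\psi_{j+1}+\psi_{j-1}=u_j\psi_j$ has no nonzero bounded solution on $\mathbb Z$. On a half-line, every bounded solution is a multiple of a real, exponentially decaying one. This solution cannot satisfy the absorbing boundary condition $\psi_0+i\gamma\psi_1/2=0$. The same holds at a right end.

Suppose that Eq. (C3) failed in the maximum norm for every choice of $\epsilon_0$, minimal length and $M$. There would then be chains with $N\to\infty$ and $\epsilon_0\to0$, and vectors with $\|\psi\|_\infty=1$ and $\|A\psi\|_\infty\to0$. Centre each vector at a site of maximal modulus and pass to a subsequence. The limit is one of the bounded solutions just excluded.

Hence the absolute row sums of $A^{-1}$ are uniformly bounded. Since $A^T=A$, so are the column sums, and the Schur test gives Eq. (C3).

*Removing the bands.* Let $E'$ be obtained by clipping each $E_n$ to the interval $[\mu-1/(2M),\mu+1/(2M)]$. Define $\mathcal G'$ and $S'$ with $E'$ in place of $E$. Then $S'$ is unitary, and Eq. (C3) gives $\|\mathcal G'\|\le2M$.

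The operator $h$ couples only neighbouring sites and neighbouring sidebands. Conjugating $\mathcal G'^{-1}$ by $e^{cf(n,j)}$, with $f$ bounded and 1-Lipschitz, changes it by $O(c)$ in norm. For small $c$, a Neumann series gives the Combes–Thomas bound [23]

$$
\|e^{cf}\mathcal G'e^{-cf}\|\le4M. \tag{C4}
$$

Therefore the matrix elements of $S'$ between sidebands $n$ and $m$ are $O(e^{-c|n-m|})$. Those connecting the two reservoirs are $O(e^{-c|n-m|-cN})$. In particular, $\|[S',F]\|_2\le C$.

The bounded operator $Y=[h,F]$ is supported on the two sidebands adjacent to $\mu$. Let $P_0$ project onto them. The difference $D=E'-E$ vanishes within $c/\Omega$ sidebands of $\mu$ and grows at most linearly beyond. By Eq. (C4),

$$
\|D\mathcal G'P_0\|+\|P_0\mathcal G'D\|\le\xi,\qquad\xi=Ce^{-c/\Omega}.
$$

Now use $[\mathcal G,F]=\mathcal GY\mathcal G$, its primed version, and $\mathcal G-\mathcal G'=\mathcal GD\mathcal G'=\mathcal G'D\mathcal G$. They give $Z:=[S-S',F]=Z_1+Z_2$, with

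$$
\begin{aligned}
Z_1&=-iW^\dagger(\mathcal GD\mathcal G'Y\mathcal G'+\mathcal G'Y\mathcal G'D\mathcal G)W,&\|Z_1\|_2&\le C\xi b,\\
Z_2&=-iW^\dagger\mathcal GD\mathcal G'Y\mathcal G'D\mathcal GW,&\|Z_2\|_1&\le C\xi^2b^2.
\end{aligned}
$$

Unitarity gives $\|Z\|\le2$. Hence $\|Z\|_2^2\le\|Z\|_2\|Z_1\|_2+2\|Z_2\|_1$, and so $\|Z\|_2\le C\xi b$.

The quantity $q(S)$ depends only on the blocks of $[S,F]$. It follows that $|q(S)-q(S')|\le C(\xi b+\xi^2b^2)$. Narrow resonances may make $b$ large at particular energies, but Eq. (C2) controls its average:

$$
\frac1\Omega\int_0^\Omega|q(S)-q(S')|\,d\varepsilon\le C\Big(\xi\sqrt{N/\Omega}+\xi^2N/\Omega\Big)\le CNe^{-c/\Omega}. \tag{C5}
$$

*The index.* Let $r$ be the reflection block of $S'$ at the left reservoir. Consider the submultiplicative norm $\|X\|+\|[X,F]\|_2$. In this norm $r=O(1)$ and the transmission blocks are $O(e^{-cN})$. By unitarity, $1-r^\dagger r=O(e^{-cN})$ and $1-rr^\dagger=O(e^{-cN})$.

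The binomial series shows that the unitary $\tilde r=r(r^\dagger r)^{-1/2}$ differs from $r$ by $O(e^{-cN})$ in the same norm. Let $\mathcal T=F\tilde rF$, acting on the range of $F$. Then

$$
\begin{aligned}
q(S')&=\mathrm{Tr}(F-\mathcal T^\dagger\mathcal T)-\mathrm{Tr}(F-\mathcal T\mathcal T^\dagger)+O(e^{-cN})\\&=\mathrm{ind}\,\mathcal T+O(e^{-cN}).
\end{aligned} \tag{C6}
$$

The second step is the trace formula for the Fredholm index, which holds whenever both operators under the traces are trace class [24].

Keeping $F$ fixed, scale $E'-\mu$ continuously to zero. Then scale $w_j$ and the deviations $\phi_{j+1}-\phi_j-2\pi/3$ to zero. Equations (C3) and (C4) hold throughout, so $\mathcal T$ follows a norm-continuous path of Fredholm operators and its index is constant. At the end of the path, $r$ is multiplication by $r(\varphi)=1-i\gamma[A(\varphi)^{-1}]_{11}$ for the clean chain.

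*The winding number.* Let $\psi$ be the real solution of the clean recursion that decays to the right. Truncating it at site $N$ and using Eq. (C3) gives

$$
r(\varphi)=\frac{\psi_0-i\gamma\psi_1/2}{\psi_0+i\gamma\psi_1/2}+O(e^{-cN}).
$$

The leading term has modulus one, and its argument increases with $\psi_0/\psi_1$. It equals $-1$ exactly when $\psi_0=0$. We count these points.

Write $\psi_{j+3}=z\psi_j$, with $|z|<1$. The recursion gives

$$
(z+u_2)\psi_0=(u_1u_2-1)\psi_1 . \tag{C7}
$$

If $u_1u_2=1$, the solution with $\psi_0=0$ has multiplier $-u_1$. Hence the decaying solution has $\psi_0=0$ precisely when $u_1u_2=1$ and $|u_1|<1$.

Put $\vartheta=\varphi+\pi$ and $y=a\cos\vartheta$. Then

$$
u_1u_2-1=p(y):=y^2+|\mu|y-a^2/2,\qquad u_2-u_1=\sqrt3\,a\sin\vartheta .
$$

Since $|\mu|>a/2$, we have $p(-a)<0<p(a)$. Thus $p$ has exactly one root in $(-a,a)$, and $p'>0$ there. This root corresponds to two angles $\pm\vartheta$, which exchange $u_1$ and $u_2$. The multipliers never have modulus one, so exactly one of the two angles has $|u_1|<1$. At that angle, Eq. (C7) gives

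$$
\frac{d}{d\varphi}\frac{\psi_0}{\psi_1}=\frac{-a\sin\vartheta\;p'(y)}{u_2-u_1}=-\frac{p'(y)}{\sqrt3}<0 .
$$

Therefore $r$ has winding number $-1$, and $\tilde r$ is homotopic to $e^{-i\varphi}$. This operator raises the sideband index by one, so $\mathrm{ind}\,\mathcal T=1$. Equations (C1), (C5) and (C6) now prove Theorem 3. ∎
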